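# THE HEIGHT OF THE FIRST SHIFT IN VORONIN'S UNIVERSALITY THEOREM

Claude

*Autonomous unpublished manuscript*

Voronin's theorem guarantees that some vertical shift of the Riemann zeta function approximates a given zero-free holomorphic function to within $\varepsilon$. It does not say how large that shift must be, and the known bounds are doubly exponential in $1/\varepsilon$. We show that height $\exp(\varepsilon^{-C})$ suffices, on every compact set to which the theorem applies and for every target holomorphic near that set. Inside a zero-free half-plane a bound of this form is best possible, even for constant targets, and it characterises holomorphic targets. For a large family of sets we obtain an exponent that is optimal to within a factor of two under the Riemann hypothesis, and optimal under the conjectured order of growth of $\log\zeta$. For merely continuous targets, shifts up to height $T$ perform like polynomials whose degree is of order $\log\log T$.

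**1. Introduction.** The universality theorem of Voronin (1975), as extended by Bagchi (1981), concerns a compact subset $K$ of the strip $1/2<\operatorname{Re}s<1$ with connected complement. It asserts that every zero-free function $f$, continuous on $K$ and holomorphic in its interior, is a uniform limit of shifts $\zeta(s+i\tau)$. The usual proofs give no bound for the first $\tau$ that achieves a given accuracy. Finding one is a central part of the effectivisation problem. See Matsumoto (2015, Section 16) for a survey, and Andersson (2018, Section 12.2), where the problem is described as largely unsolved.

Quantitative work began with Good (1981). Garunkštis (2003) treated approximation by $\log\zeta$ on the disc $|s-3/4|\le10^{-4}$, and showed that accuracy $\varepsilon$ is reached at some $\tau\le\exp\exp(10\varepsilon^{-13})$. Effective results on discs whose radius depends on the accuracy were given by Garunkštis et al. (2010), Endo (2021) and Wananiyakul, Steuding and Rungtanapirom (2024). Lamzouri, Lester and Radziwiłł (2018) obtained a rate of convergence for the distribution of the approximation error. Their remainder is a power of $1/\log T$, and so it detects an event of probability $\exp(-\varepsilon^{-C})$ only at doubly exponential heights.

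In this paper we remove one exponential, for all $K$, and show that the remaining one is needed. The argument links accuracy to dimension. At resolution $\varepsilon$ a holomorphic target has about $\log(1/\varepsilon)$ degrees of freedom, and shifts of height $T$ can prescribe about $\log\log T$ of them.

Several tools are borrowed. The weight that selects the shift is a resonator, in the tradition of Montgomery (1977) and Soundararajan (2008). The phases of the primes are chosen by feeding rounding errors forward, as in sigma–delta quantisation [Daubechies and DeVore (2003)]. The approximants come from Hörmander's (1990) estimate for the $\bar\partial$ equation.

Section 2 summarises the results. Section 3 describes a class of functions that can be prescribed at height $T$, and Section 4 gives the upper and lower bounds. Section 5 contains examples. Proofs are in Section 6 and the Appendix.

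## 2. Main results and their implications.

2.1. *Notation.* Write $s=\sigma+it$, $\mathcal H=\{\sigma>1/2\}$ and $\mathcal S=\{1/2<\sigma<1\}$. Throughout, $K\subset\mathcal S$ is compact with connected complement, $\sigma_0=\min_K\sigma$, and $\|\cdot\|_K$ is the supremum norm. We call $K$ a *continuum* if it is connected and has more than one point. The letter $p$ denotes a prime, and $\log\zeta$ is defined by horizontal continuation from $\sigma>1$.

A *target* is a function $f=e^g$, where $g$ is continuous on $K$ and holomorphic in its interior. These are exactly the functions in Voronin's theorem. The first shift is

$$\tau_f(\varepsilon)=\inf\{\tau\ge0:\|\zeta(\cdot+i\tau)-f\|_K<\varepsilon\}.$$

We call $f$ an *Euler product* if it equals $\prod_p(1-w_pp^{-s})^{-1}$ on $\sigma>1$, with every $|w_p|=1$. No rational function, and in particular no constant, is an Euler product.

2.2. *Holomorphic targets.* We shall show in Section 4 that, if $f$ is holomorphic and zero-free near $K$, then for some $C>0$ and all small $\varepsilon$,

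$$(2.1)\qquad \tau_f(\varepsilon)\le\exp(\varepsilon^{-C}).$$

This result is unconditional.

Lower bounds use a zero-free region. Suppose that $\zeta$ has no zeros in $\sigma>\Theta$, and that $K$ is a continuum in that half-plane. If the target $f$ is meromorphic there and is not an Euler product, then for some $c>0$ and all small $\varepsilon$,

$$(2.2)\qquad \tau_f(\varepsilon)\ge\exp(\varepsilon^{-c}).$$

The Riemann hypothesis gives $\Theta=1/2$. The recent preprint OpenAI (2026) establishes $\Theta=7/8$, and on that basis (2.2) needs no hypothesis when $K\subset\{\sigma>7/8\}$. None of our upper bounds uses that preprint.

The exponents can be specified. Let $K$ be a continuum, and let $f$ be holomorphic and zero-free on $\mathcal H$ but not an Euler product. With $\kappa=\kappa_{1/2}(K)$ defined at (4.2) below,

$$(2.3)\qquad \varepsilon^{-1/(2\kappa)+o(1)}\le\log\tau_f(\varepsilon)\le\varepsilon^{-1/\min(\kappa,\,\sigma_0-1/2)+o(1)}.$$

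The upper bound is unconditional, and the lower bound assumes the Riemann hypothesis. If $\log\zeta$ has its conjectured order of growth, then $2\kappa$ can be replaced by $\kappa$. The two bounds then coincide whenever $\kappa\le\sigma_0-1/2$. We do not determine the exact exponent unconditionally.

2.3. *Effective dimension.* For a general target on a continuum, shifts of height $T$ do as well as polynomials of degree $c\log\log T$, up to a negative power of $\log T$. In a zero-free half-plane they do no better than polynomials of degree $C\log\log T$. One implication is that, for continua in such a half-plane,

(2.4) a target satisfies (2.1) for some $C$ if and only if it extends holomorphically to a neighbourhood of $K$.

For targets with a cusp, the correct height is doubly exponential; see Section 5.3.

## 3. Functions that can be prescribed at height $T$.

Given $0<\delta<1/4$, put

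$$L=(\log T)^{1-\delta},\qquad \sigma_L=\tfrac12+\frac2{\log L},\qquad \varphi(s)=\max\{1-\sigma,\ \delta(1-\sigma)\}.$$

We consider functions $G$ that are holomorphic on $\mathcal H$ and satisfy

$$(3.1)\qquad |G(s)|\le|s|^{-2}L^{\varphi(s)-\delta}\qquad\text{for }\sigma\ge\sigma_L.$$

Inside the strip, (3.1) permits growth almost as fast as $(\log T)^{1-\sigma}$, which is the conjectured size of the largest values of $\log\zeta$. The decay to the right of the strip leaves the smallest primes out of $G$. Their contribution is the function $h$ below.

THEOREM 3.1. *Fix $K$ and $\delta$. For all large $T$ there is a Dirichlet polynomial $h$, with $\|h\|_{\mathcal H}\le L^\delta$, that has the following property. For every $G$ satisfying (3.1), the inequality*

$$(3.2)\qquad \|\log\zeta(\cdot+i\tau)-h-G\|_K\le L^{1/2-\sigma_0+\delta}$$

*holds on a set of $\tau\in[T,2T]$ of measure $T^{1-o(1)}$, uniformly in $G$.*

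## 4. Theoretical studies leading to results (2.1)–(2.4).

4.1. *Assumptions.* Let $U$ be open, with $K\subset U\subset\mathcal H$. We call $\kappa>0$ *attainable* for $(K,U)$ if there are a continuous subharmonic function $u$ on $\mathcal H$, and a bounded open set $V\supset K$ with $\bar V\subset U$, such that

$$(4.1)\qquad u\le(1-\sigma)_+\ \text{ on }\mathcal H,\qquad u\le-\kappa\ \text{ on }K,\qquad u>0\ \text{ on }\partial V.$$

Next, let $1/2\le\Theta<1$ and let $K$ be a continuum in $\{\Theta<\sigma<1\}$. In the domain $\{\Theta<\sigma<1\}\setminus K$, write $\omega_K$ and $\omega_\Theta$ for the harmonic measures of $\partial K$ and of the line $\sigma=\Theta$, respectively. Define

$$(4.2)\qquad \kappa_\Theta(K)=(1-\Theta)\inf_{t\in\mathbb R}\frac{\partial_\sigma\omega_\Theta(1+it)}{\partial_\sigma\omega_K(1+it)}.$$

We show in the Appendix that this number is positive and finite.

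For lower bounds we assume that

(4.3) $\zeta$ has no zeros in $\sigma>\Theta$, and for each $\epsilon>0$ we have $|\log\zeta(\sigma+it)|\le(\log t)^{\beta(1-\sigma)_++\epsilon}$ whenever $\sigma\ge\Theta+\epsilon$ and $t\ge t_0(\epsilon)$.

The first part of (4.3) implies the second with $\beta=1/(1-\Theta)$. For $\sigma\le1$ this follows from (6.1) below with $\sigma_1=\Theta$ and $y=(\log t)^\beta$. For $\sigma\ge1$ it follows from the classical bound $\log\zeta\ll\log\log t$. Thus the Riemann hypothesis gives $(\Theta,\beta)=(1/2,2)$. The order of growth predicted by Montgomery (1977) corresponds to $(\Theta,\beta)=(1/2,1)$.

4.2. *Upper and lower bounds.* Our first bound is uniform over a growing class of targets.

THEOREM 4.1. *Let $\kappa$ be attainable for $(K,U)$, and let $0<b<\min(\kappa,\sigma_0-1/2)$. There exist $a>0$ and $T_0$ such that, if $T\ge T_0$ and $g$ is holomorphic on $U$ with $\|g\|_U\le(\log T)^a$, then*

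$$(4.4)\qquad \min_{T\le\tau\le2T}\|\log\zeta(\cdot+i\tau)-g\|_K\le(\log T)^{-b}.$$

*For every $U$, some $\kappa>0$ is attainable. If $K$ is a continuum, then every $\kappa\in(0,\kappa_{1/2}(K))$ is attainable for some bounded $U$ with $\bar U\subset\mathcal S$.*

Since $K$ has connected complement, a function that is holomorphic and zero-free near $K$ has a bounded holomorphic logarithm near $K$. Exponentiating (4.4) therefore gives (2.1), and also the upper bound in (2.3).

THEOREM 4.2. *Assume (4.3), and let $K$ be a continuum in $\sigma>\Theta$. Let the target $f$ be meromorphic in that half-plane and not an Euler product. Then (2.2) holds. If in addition $f$ has no zeros or poles in $\sigma>\Theta$, then*

$$(4.5)\qquad \log\tau_f(\varepsilon)\ge\varepsilon^{-1/\{\beta\kappa_\Theta(K)\}+o(1)}.$$

4.3. *Other implications of the theorems.* Let $E_n(g)$ be the distance on $K$ from $g$ to the polynomials of degree at most $n$.

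THEOREM 4.3. *Let $K$ be a continuum and $f=e^g$ a target. There are $c,C>0$ such that, for all large $T$ and all $n\le c\log\log T$,*

$$(4.6)\qquad \min_{T\le\tau\le2T}\|\zeta(\cdot+i\tau)-f\|_K\le C\{E_n(g)+(\log T)^{-c}\}.$$

*If (4.3) holds and $K\subset\{\sigma>\Theta\}$, then there are $C>0$ and $\varrho<1$ such that, for all $n$ and all large $\tau$,*

$$(4.7)\qquad E_n(g)\le C\{\|\zeta(\cdot+i\tau)-f\|_K+\varrho^n(\log\tau)^\beta\}.$$

To deduce the "only if" part of (2.4), suppose that (2.1) holds. If $\tau_f(\varepsilon)$ stays bounded as $\varepsilon\to0$, then $f$ is itself a shift of $\zeta$ on $K$. Otherwise, apply (4.7) with $\tau=\tau_f(\varepsilon)$ and $n$ a large multiple of $\log(1/\varepsilon)$. This shows that $E_n(g)$ decays geometrically, and so $g$ is holomorphic near $K$ by Bernstein's theorem.

## 5. Examples.

5.1. *The disc treated by Garunkštis.* Let $K$ be the closed disc of radius $10^{-4}$ about $3/4$. Let $V$ and $U$ be the concentric open discs of radii $0.05$ and $0.06$. Put $u=0$ for $\sigma\ge1$, and for $\sigma<1$ put

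$$u(s)=\max\left\{-1,\ 1-\sigma-0.04\log\left(1+\frac{1-\sigma}{|s-3/4|^2}\right)\right\}.$$

The logarithm equals $2\log|(s-5/4)/(s-3/4)|$. Moreover $u>0$ when $\sigma<1$ and $|s-3/4|>0.2$. Hence $u$ is subharmonic.

On $\partial V$ we have $u\ge0.2-0.04\log121>0$, and on $K$ we have $u\le-0.4$. Theorem 4.1 therefore applies with any $b<0.2499$. Consequently, for all small $\varepsilon$, every $g$ with $\|g\|_U\le1$ is within $\varepsilon$ of $\log\zeta(\cdot+i\tau)$ on $K$ for some

$$\tau\le\exp(\varepsilon^{-4.01}).$$

This should be compared with $\exp\exp(10\varepsilon^{-13})$. Unlike Garunkštis, we have not computed a numerical range of validity for $\varepsilon$.

5.2. *Voronin's discs.* Let $K=\{|s-3/4|\le r\}$, where $r<1/4$. The Green function of $\mathcal S$ with pole at $3/4$ is $\log|\cot\pi(s-3/4)|$, and on $\partial K$ it is at most $\log\coth\pi r$. By the maximum principle,

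$$\omega_K\ge\frac{\log|\cot\pi(s-3/4)|}{\log\coth\pi r},\qquad \tfrac12\omega_{1/2}\le1-\sigma-(\tfrac14-r)\omega_K.$$

Comparing derivatives at $s=1$ gives

$$\kappa_{1/2}(K)\le(2\pi)^{-1}\log\coth\pi r-(\tfrac14-r).$$

The right-hand side is convex in $r$, and is less than $\frac14-r$ at both $r=0.02$ and $r=0.2$. Hence $\kappa\le\sigma_0-1/2$ for all radii between these values. For such discs, (2.3) determines the exponent to within a factor of two under the Riemann hypothesis, and exactly if (4.3) holds with $(\Theta,\beta)=(1/2,1)$. This applies, for instance, to $f\equiv1$.

5.3. *A cusp on a segment.* Let $K=\{\sigma_0+it:|t|\le1\}$ and $f=\exp(|t|^\alpha)$, where $0<\alpha\le1$. Here $E_n(g)\asymp n^{-\alpha}$ [Bernstein (1938)]. Theorem 4.3 gives $\log\log\tau_f(\varepsilon)\ll\varepsilon^{-1/\alpha}$ unconditionally. When $\sigma_0>\Theta$ it gives

$$\log\log\tau_f(\varepsilon)\asymp\varepsilon^{-1/\alpha}.$$

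## 6. Technical arguments.

6.1. *Proof of Theorem 3.1.* Besides the prime number theorem, we use three standard results.

First, let $y\ge2$, $|t|\ge y+3$ and $1/2\le\sigma_1<1$. Suppose that $\zeta$ has no zero $z$ with $\operatorname{Re}z>\sigma_1$ and $|\operatorname{Im}z-t|\le y+2$. Then, for $\sigma_1+2/\log y<\sigma\le1$,

$$(6.1)\qquad \log\zeta(s)=\sum_{p^k\le y}\frac{p^{-ks}}k+O\{y^{\sigma_1-\sigma}(\log y)^2\log|t|\};$$

see Granville and Soundararajan (2006, Lemma 1).

Second, the number of zeros with real part above $\sigma_1$ and ordinate in $[0,T]$ is $O\{T^{3/2-\sigma_1}(\log T)^5\}$ [Titchmarsh (1986), Theorem 9.19(A)].

Third, by Montgomery and Vaughan (1974),

$$(6.2)\qquad \int_T^{2T}\Big|\sum_{n\le Z}a_nn^{-i\tau}\Big|^2d\tau=\{T+O(Z)\}\sum_{n\le Z}|a_n|^2.$$

Put $A=8/(\sigma_0-1/2)$, $Y=L^{A+1}$ and $\eta=\delta/10$. Below, $L$ is large and implied constants depend only on $K$ and $\delta$.

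*Step 1: Moving mass to larger primes.* We show that for $L^\delta\le y\le L^A$ there are numbers $c_p(y)$, measurable in $y$ and zero unless $y<p\le yL^\eta$, such that

$$(6.3)\qquad \Big\|y^{-s}-\sum_pc_p(y)p^{-s}\Big\|_K\le L^{-A-1},\qquad |c_p(y)|\le L^\eta/y.$$

Let $J=\lceil(\eta/10)\log L\rceil$. Fix $\theta\in(0,1]$ so small that $(\frac32\theta\max_K|s|)^{\eta/10}\le e^{-A-1}$. For $1\le j\le J$, let $\mathcal W_j$ be the set of primes with $j\theta<\log(p/y)\le(j+\frac12)\theta$. These sets are disjoint and lie in $(y,yL^\eta]$. By the prime number theorem, each has $\gg y/\log L$ elements.

Choose $p_j\in\mathcal W_j$ and put $\lambda_j=\log(p_j/y)$. Then $\lambda_j\le\frac32j\theta$ and $|\lambda_i-\lambda_j|\ge\frac12|i-j|\theta$. The Lagrange weights for extrapolating from the $\lambda_j$ to $0$ therefore satisfy

$$|\ell_j|=\prod_{i\ne j}\frac{\lambda_i}{|\lambda_i-\lambda_j|}\le3^{J-1}\binom Jj\le6^J.$$

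For $s\in K$, the $J$th derivative of $\lambda\mapsto e^{-s\lambda}$ is bounded by $|s|^J$ on $[0,\infty)$. The integral form of the interpolation remainder gives

$$\Big|1-\sum_j\ell_je^{-s\lambda_j}\Big|\le\frac{|s|^J}{J!}\prod_j\lambda_j\le(\tfrac32\theta|s|)^J\le L^{-A-1}.$$

Multiply by $y^{-s}$, and average over independent uniform choices of the $p_j$. The resulting coefficient of $p^{-s}$ is $\ll6^Jy^{-1}\log L$, and (6.3) follows.

*Step 2: Representing $G$ by primes.* The function

$$\psi(x)=\frac1{2\pi}\int_{\mathbb R}G(c+it)x^{c+it-1}\,dt$$

does not depend on $c\ge\sigma_L$. By (3.1), $|\psi(x)|\le x^{c-1}L^{\varphi(c)-\delta}$. Letting $c\to\infty$ shows that $\psi(x)=0$ for $x<L^\delta$. Taking $c=1$ and $c=\sigma_L$ gives

$$|\psi(x)|\le L^{-\delta}\min\{1,(L/x)^{1-\sigma_L}\}.$$

By Mellin inversion, $G(s)=\int_0^\infty\psi(x)x^{-s}dx$ on $K$, and the range $x>L^A$ contributes $O(1/L)$. For $x\le L^A$ we have $\psi(x)\ll L^{-\delta}\min\{1,(L/x)^{1/2}\}$.

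Define $m_p=\int_{L^\delta}^{L^A}\psi(y)c_p(y)\,dy$, which vanishes unless $L^\delta<p\le Y$. By (6.3),

$$(6.19a)\qquad m_p\ll L^{\eta-\delta}(\log L)\min\{1,(L^{1+\eta}/p)^{1/2}\}.$$

Hence, using (6.3) again,

$$(6.4)\qquad G(s)=\sum_pm_pp^{-s}+O(1/L)\ \text{ on }K,\qquad |m_p|\le L^{-\delta/2}\min\{1,(L/p)^{1/2}\}.$$

*Step 3: Choosing phases.* For $p\le L$, put $N_p=\lfloor L/p\rfloor$ and

$$\rho_{p,k}=\binom{2N_p}{N_p+k}\Big/\binom{2N_p}{N_p}.$$

Then $0\le\rho_{p,k}\le1$, and $\rho_{p,1}=N_p/(N_p+1)\ge1/2$. For $p\le L^\delta$ take $z_p=1$, and define

$$h(s)=\sum_{p\le L^\delta}\ \sum_{k:\,p^k\le L}\rho_{p,k}\,p^{-ks}/k.$$

This does not depend on $G$, and $\|h\|_{\mathcal H}\ll L^{\delta/2}$.

Let $\mathcal N$ be the set of prime powers $p^k\le L$ with $p>L^\delta$. Running through the primes in $(L^\delta,Y]$ in increasing order, define

$$d_p=m_p-\sum_{n\in\mathcal N,\ n<p}e_n\,c_p(n),$$

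where the $e_n$ are generated as follows whenever $p\le L$.

- If $|d_p|\le1/2$, draw $z_p$ at random on the unit circle with conditional mean $d_p/\rho_{p,1}$, and put $e_p=\rho_{p,1}z_p-d_p$.
- If $|d_p|>1/2$, put $z_p=1$ and $e_p=0$.
- In either case, put $e_{p^k}=\rho_{p,k}z_p^k/k$ for $k\ge2$.

The variables $e_q$, for $q$ prime, are martingale differences bounded by $2$. By (6.3), $\sum_{n\in\mathcal N}|c_p(n)|^2\ll L^{3\eta}/p$. Apply Azuma's inequality to real and imaginary parts, and take a union bound over $p\le Y$. With positive probability,

$$\Big|\sum_{q\in\mathcal N,\ q\text{ prime}}e_qc_p(q)\Big|\le L^{3\eta/2}p^{-1/2}\log L\qquad\text{for all }p\le Y.$$

There are $O(x^{1/2})$ higher prime powers up to $x$. Their contribution to $d_p$ is therefore $\ll L^\eta(pL^{-\eta})^{-1/2}$.

Fix an outcome in the event above. Then $|d_p-m_p|\le L^{2\eta}p^{-1/2}$ for every $p$. Since $p>L^{10\eta}$, this and (6.4) give

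$$(6.5)\qquad |d_p|\le\tfrac12\ \text{ for all }p,\qquad \sum_{L<p\le Y}|d_p|^2\le L.$$

In particular the second rule was never used. By (6.3) and (6.4), on $K$,

$$(6.6)\qquad\begin{aligned}\sum_{p^k\in\mathcal N}\frac{\rho_{p,k}z_p^k}{kp^{ks}}+\sum_{L<p\le Y}\frac{d_p}{p^s}&=\sum_p\frac{m_p}{p^s}+\sum_{n\in\mathcal N}e_n\Big\{n^{-s}-\sum_p\frac{c_p(n)}{p^s}\Big\}\\&=G(s)+O(1/L).\end{aligned}$$

*Step 4: A weight on the torus.* For $L<p\le Y$, choose $\xi_p$ with $\bar\xi_p/(1+|\xi_p|^2)=d_p$ and $|\xi_p|\le2|d_p|$. This is possible by (6.5). For $w=(w_p)_{p\le Y}$ with each $|w_p|=1$, put

$$R_1=\prod_{p\le L}(1+\bar z_pw_p)^{N_p},\qquad R_2=\prod_{L<p\le Y}(1+\xi_pw_p),\qquad P(w,s)=\sum_{p^k\le Y}\frac{w_p^k}{kp^{ks}}.$$

Let $\mu$ be the probability measure with density proportional to $|R_1R_2|^2$ with respect to Haar measure. Under $\mu$ the $w_p$ are independent. For $p\le L$,

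$$E_\mu w_p^k=\rho_{p,k}z_p^k,\qquad E_\mu|w_p-z_p|^2=\frac2{N_p+1}\le\frac{2p}L.$$

For $p>L$ we have $E_\mu w_p=d_p$, and $E_\mu w_p^k=0$ when $k\ge2$.

Write $M(s)=E_\mu P(w,s)$. The higher prime powers exceeding $L$ contribute $O(L^{1/2-\sigma_0})$ to $M$ on $K$. Hence, by (6.6),

$$(6.7)\qquad \|M-h-G\|_K\ll L^{1/2-\sigma_0}.$$

Let $K'\subset\mathcal S$ be a compact neighbourhood of $K$ on which $\sigma\ge\sigma_0-\delta/2$. The part of $P$ involving $w_p$ is Lipschitz in $w_p$, with constant at most $4p^{-\sigma}$. Therefore, on $K'$,

$$E_\mu|P-M|^2\ll\sum_pp^{-2\sigma}\min(1,p/L)\ll L^{1-2\sigma_0+\delta}.$$

Let $Q(w)$ be the area integral of $|P(w,s)-M(s)|^2$ over $K'$. Then

$$(6.8)\qquad E_\mu Q\ll L^{1-2\sigma_0+\delta},\qquad \|P(w,\cdot)-M\|_K^2\ll Q(w)\ll Y^2,$$

where the middle inequality is the sub-mean-value property.

Let $R_2^*$ be the sum of the monomials in $R_2$ of degree at most $20L$. In the norm of $L^2$ of Haar measure, (6.5) gives

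$$\|R_2-R_2^*\|_2^2\le2^{-20L}\prod_p(1+2|\xi_p|^2)\le2^{-20L}e^{8L}\le e^{-L}\|R_2\|_2^2.$$

Put $R=R_1R_2^*$. Since $R_1$ and $R_2$ involve different variables, the last bound and (6.8) imply that

$$(6.19b)\qquad \int|R|^2Q\,dw\ll L^{1-2\sigma_0+\delta}\int|R|^2\,dw.$$

*Step 5: Transfer to $[T,2T]$.* Substitute $w_p=p^{-i\tau}$. Then $R$ and $R(P-M)$ become Dirichlet polynomials of length at most $Z$, where

$$\log Z\le\sum_{p\le L}N_p\log p+(20L+1)\log Y\ll L\log L=o(\log T).$$

By unique factorisation, the sums of their squared coefficients are the corresponding Haar integrals.

Let $\nu$ be the probability measure on $[T,2T]$ with density proportional to $|R|^2$. By (6.2) and the last display of Step 4, $E_\nu Q\ll L^{1-2\sigma_0+\delta}$. By (6.2) and the Cauchy–Schwarz inequality, the density of $\nu$ is at most $2Z/T$. Markov's inequality and (6.8) now show that

$$\|P-M\|_K\ll L^{1/2-\sigma_0+\delta/2}$$

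on a set of $\tau$ of Lebesgue measure at least $T/(4Z)=T^{1-o(1)}$.

Finally, apply (6.1) with $y=Y$ and $\sigma_1=(\sigma_0+1/2)/2$. Since $\log T\le L^2$, the zero-density estimate shows that $\|\log\zeta(\cdot+i\tau)-P\|_K\ll1/L$ outside a set of measure $O(T^{1-c})$, for some $c>0$. Removing that set and using (6.7) proves (3.2).

6.2. *Proof of Theorem 4.1.* The statements about attainability are proved in the Appendix. For (4.4) we use Hörmander (1990, Theorem 4.4.2). It asserts that, if $\phi$ is subharmonic on $\mathcal H$ and $\int|F|^2e^{-\phi}<\infty$, then $\bar\partial v=F$ has a solution with

$$(6.9)\qquad \int_{\mathcal H}|v|^2e^{-\phi}(1+|s|^2)^{-2}\le\int_{\mathcal H}|F|^2e^{-\phi}.$$

Let $u$ and $V$ satisfy (4.1), and put $2\gamma=\min_{\partial V}u$. Then $1-\sigma\ge2\gamma$ on $\partial V$, and hence on $\bar V$. Choose a smooth function $\chi$, compactly supported in $V$, that equals $1$ near $\{s\in\bar V:u(s)\le\gamma\}$.

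Take $\delta$ small, put $a=\delta(1-\delta)$, and define

$$\tilde u=(1-\delta)u+\delta(1-\sigma).$$

This function is subharmonic and satisfies $\tilde u\le\varphi$. It is at least $\gamma/2$ on the support of $\bar\partial\chi$, and at most $-\kappa+\delta(\kappa+2)$ near $K$.

Let $h$ be as in Theorem 3.1, and put $g_1=s^4(g-h)$. Then $\|g_1\|_V\ll L^\delta$. Apply (6.9) with $F=g_1\bar\partial\chi$ and $\phi=2\tilde u\log L$. Its right-hand side is $O(L^{2\delta-\gamma})$. The function

$$G=(\chi g_1-v)/s^4$$

is holomorphic on $\mathcal H$. Since $\tilde u\le\varphi$, and $\varphi\ge2\gamma$ on $V$,

$$\int_{\mathcal H}|s^4G|^2L^{-2\varphi}(1+|s|^2)^{-2}\ll L^{2\delta-\gamma}.$$

The sub-mean-value inequality, on discs of radius $1/\log L$, gives

$$|G(s)|\ll|s|^{-2}L^{\varphi(s)+\delta-\gamma/2}\log L\qquad\text{for }\sigma\ge\sigma_L.$$

Thus (3.1) holds for large $L$, provided $\delta<\gamma/4$.

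Near $K$ the function $v$ is holomorphic and $g-h-G=v/s^4$. The same inequality, applied to $v$, gives

$$\|g-h-G\|_K\ll L^{-\kappa+\delta(\kappa+3)-\gamma/2}\log L\ll L^{-\kappa}$$

if $\delta$ is small enough. By Theorem 3.1, some $\tau\in[T,2T]$ satisfies

$$\|\log\zeta(\cdot+i\tau)-g\|_K\ll L^{-\kappa}+L^{1/2-\sigma_0+\delta}.$$

For sufficiently small $\delta$ this implies (4.4).

6.3. *Proof of Theorem 4.2.* Since $f$ is not an Euler product, it is not a shift of $\zeta$. By the identity theorem, $\tau_f(\varepsilon)\to\infty$ as $\varepsilon\to0$.

Choose a closed disc $\mathcal C\subset\{\sigma>1\}$ that contains no zeros or poles of $f$. Let $\mathcal D\subset\{\sigma>\Theta\}$ be a simply connected domain containing $K\cup\mathcal C$ and no zeros or poles of $f$. For example, take a rectangle and slit it from each zero and pole to its boundary, avoiding $K\cup\mathcal C$. For the proof of (4.5), take $\mathcal D$ to be the whole half-plane. Let $g$ be a holomorphic logarithm of $f$ on $\mathcal D$.

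Suppose that $\tau_j\to\infty$ and $\varepsilon_j=\|\zeta(\cdot+i\tau_j)-f\|_K\to0$. Since $K$ is connected, there are integers $k_j$ such that

$$F_j=\frac{\log\zeta(\cdot+i\tau_j)-g-2\pi ik_j}{1+|k_j|}$$

satisfies $\|F_j\|_K\ll\varepsilon_j$.

We claim that $\|F_j\|_{\mathcal C}\gg1$. This is clear when $|k_j|$ is large, because $\log\zeta(\cdot+i\tau_j)$ and $g$ are uniformly bounded on $\mathcal C$. For bounded $k_j$ it holds because the Euler products form a compact set of functions on $\mathcal C$, which contains all shifts of $\zeta$ but not $f$.

Put $u_j=\log|F_j|/(\beta\log\log\tau_j)$. These functions are eventually subharmonic on each relatively compact open subset of $\mathcal D$. By (4.3), $u_j\le(1-\sigma)_++o(1)$ locally uniformly. Let $u$ be the upper semicontinuous regularisation of $\limsup u_j$. By the Brelot–Cartan theorem and Hartogs' lemma [Ransford (1995), Section 3.4], $u$ is subharmonic, it equals $\limsup u_j$ outside a polar set, and

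$$(6.10)\qquad u\le(1-\sigma)_+,\qquad \max_{\mathcal C}u\ge0.$$

If (2.2) fails for every $c$, we can arrange that $\varepsilon_j\le(\log\tau_j)^{-j}$. Then $u=-\infty$ on $K$ outside a polar set. A continuum is not polar, so $u\equiv-\infty$, contradicting (6.10).

If (4.5) fails, we can arrange that $\varepsilon_j\le(\log\tau_j)^{-\beta\kappa}$ for a fixed $\kappa>\kappa_\Theta(K)$. Then $u\le-\kappa$ on $K$ outside a polar set. By (6.10) and the maximum principle, $u=0$ on $\sigma>1$. By upper semicontinuity, $u=0$ on $\sigma=1$ as well. The extended maximum principle [Ransford (1995), Theorem 3.6.9] gives

$$u\le(1-\Theta)\omega_\Theta-\kappa\omega_K\qquad\text{on }\{\Theta<\sigma<1\}\setminus K.$$

The right-hand side vanishes on $\sigma=1$. By (4.2), its $\sigma$-derivative is positive at some point $1+it_0$. It is therefore negative on the left half of a small disc centred there. The mean of $u$ over that disc is then negative, although $u(1+it_0)=0$. This contradiction proves (4.5).

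6.4. *Proof of Theorem 4.3.* Fix a bounded open set $U\supset K$ in $\mathcal H$, and take $a$ and $b$ from Theorem 4.1. Let $\Pi_n$ be a best polynomial approximation to $g$ of degree at most $n$, so that $\|\Pi_n\|_K\le2\|g\|_K$. By Bernstein's lemma [Ransford (1995), Theorem 5.5.7], $\|\Pi_n\|_U\le2\|g\|_KB^n$, where $B=B(K,U)$.

If $n\le c\log\log T$ with $c$ small, this bound is at most $(\log T)^a$ for large $T$. Applying (4.4) to $\Pi_n$ and exponentiating gives (4.6).

For (4.7) we may assume that $\|\zeta(\cdot+i\tau)-f\|_K\le\frac12\min_K|f|$, since otherwise the inequality is trivial. Then, for some integer $k$,

$$\|\log\zeta(\cdot+i\tau)-2\pi ik-g\|_K\ll\|\zeta(\cdot+i\tau)-f\|_K.$$

By (4.3), $\log\zeta(\cdot+i\tau)$ is holomorphic and bounded by $(\log\tau)^\beta$ on a fixed neighbourhood of $K$. By the Bernstein–Walsh theorem [Ransford (1995), Section 6.3], it lies within $O\{\varrho^n(\log\tau)^\beta\}$ of a polynomial of degree at most $n$. Here $\varrho<1$ and the implied constant depend only on $K$ and the neighbourhood. This proves (4.7).

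## APPENDIX: EXISTENCE OF ATTAINABLE EXPONENTS

First let $K$ and $U$ be arbitrary. Choose $\epsilon>0$ and a bounded open set $V\supset K$ with $\bar V\subset U\cap\{\sigma<1-2\epsilon\}$. The map $s\mapsto1/s$ sends $\mathcal H$ to a bounded set, and sends $\{\sigma\ge1-\epsilon\}\cup\{\infty\}$ to a closed disc $\mathcal B$. The union of $\mathcal B$ and the image of $K$ is compact, has connected complement, and misses the image of $\partial V$.

By Hilbert's lemniscate theorem [Ransford (1995), Theorem 5.5.8], there is a polynomial $\Pi$ with $|\Pi|<1$ on that union and $|\Pi|>1$ on the image of $\partial V$. For small $c>0$, the function

$$u(s)=c\max\{-1,\log|\Pi(1/s)|\}$$

is negative for $\sigma\ge1-\epsilon$ and is at most $\epsilon$ on $\mathcal H$. It therefore satisfies (4.1) for some $\kappa>0$.

Now let $K$ be a continuum, so that the domain in (4.2) is regular for the Dirichlet problem. Both harmonic measures extend by reflection across $\sigma=1$. By Hopf's lemma their $\sigma$-derivatives there are negative. Writing $\ell=1-\Theta$, the maximum principle gives

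$$(\mathrm A.1)\qquad \omega_K\ll e^{-\pi|t|/\ell}\sin\{\pi(1-\sigma)/\ell\},\qquad 1-\sigma-\omega_K\le\ell\,\omega_\Theta\le1-\sigma.$$

Thus the ratio in (4.2) is continuous and positive, and it diverges as $|t|\to\infty$. Hence $0<\kappa_\Theta(K)<\infty$.

Finally, take $\Theta=1/2$ and $0<\kappa<\kappa_{1/2}(K)$. Define

$$u=\tfrac12\omega_{1/2}-\kappa\omega_K\ \text{ on }\mathcal S\setminus K,\qquad u=-\kappa\ \text{ on }K,\qquad u=0\ \text{ on }\sigma\ge1.$$

This function is continuous, and $-\kappa\le u\le(1-\sigma)_+$. By (4.2), it is positive immediately to the left of each point of the line $\sigma=1$. It therefore has a local minimum at every point of that line and of $K$. It is harmonic elsewhere, and so it is subharmonic.

By (A.1), $u>0$ in $\mathcal S$ when $|t|$ is large. Also, $u$ tends to $1/2$ at the line $\sigma=1/2$. Hence $u>0$ on the boundary of a sufficiently large rectangle $V\supset K$ with $\bar V\subset\mathcal S$. Taking $U$ to be a slightly larger rectangle shows that $\kappa$ is attainable.
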